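\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the degree version of the Erd\H os--Ko--Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Zhao proved that for $n>2k\ge 4$, stars are the only intersecting
$k$-uniform hypergraphs on $n$ vertices with minimum degree at least
$\binom{n-2}{k-2}$. We give a short self-contained proof, including the
uniqueness, by adding up the degrees of the vertices outside an edge. It uses
only inclusion--exclusion and the diagonalization of one symmetric matrix, and
it does not rely on the Erd\H os--Ko--Rado theorem. The same matrix answers a
question of Huang and Zhao on cross-intersecting families.
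\end{abstract}

\section{Introduction}\label{sec_intro}

Let $H$ be a $k$-uniform hypergraph on $[n]=\{1,\dots,n\}$, with edge set
$E(H)$ and $e(H)$ edges. It is \emph{intersecting} if no two of its edges are
disjoint. The basic example is a \emph{$1$-star}, whose edges are all the
$k$-sets through one vertex. Erd\H os, Ko and Rado \cite{ekr} proved that an
intersecting $H$ has $e(H)\le\binom{n-1}{k-1}$ if $n\ge 2k$, and for $n>2k$
equality holds only for $1$-stars.

Write $\deg(x)$ for the number of edges through the vertex $x$, and
$\delta_1(H)$ for the least of these numbers. A $1$-star has
$\delta_1=\binom{n-2}{k-2}$. Huang and Zhao \cite{hz} showed that $1$-stars
are the unique extremal examples for this parameter too.

\begin{theorem}[Huang and Zhao]\label{thm_main}
Let $k\ge 2$ and $n\ge 2k+1$. If $H$ is an intersecting $k$-uniform hypergraph
on $[n]$ with $\delta_1(H)\ge\binom{n-2}{k-2}$, then $H$ is a $1$-star.
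\end{theorem}

For $k=1$ there is nothing to prove, as every nonempty intersecting hypergraph
is then a $1$-star. An example in \cite{hz} shows that the theorem can fail
for $n=2k$.

The proof in \cite{hz} estimates the projection of the characteristic vector
of $H$ onto one eigenspace of the Kneser graph. It bounds this projection from
below by the method of Hoffman \cite{hoffman}, and from above by a geometric
lemma on regular simplices. The two bounds give a quadratic inequality for
$e(H)$, and the Erd\H os--Ko--Rado theorem with its uniqueness statement
finishes the argument. In their work on degrees of larger sets, Huang and
Zhang \cite{hzhang} replaced the geometric lemma by a counting inequality, but
kept the quadratic inequality and the appeal to the Erd\H os--Ko--Rado
theorem. Jia, Xiang and Xiao \cite{jxx} follow a similar plan for vector
spaces. There are also combinatorial proofs of the degree bound, based on
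stability theorems for intersecting families, by Frankl and Tokushige
\cite{ft} for $n\ge 3k$ and by Kupavskii \cite{kup} for $n\ge 2k+2$. Huang and
Rao \cite{hr} extended the bound to the $(2k+1)$-th largest degree, using
Theorem~\ref{thm_main} as an ingredient.

We give a direct proof of Theorem~\ref{thm_main}. The degree condition is used
through the observation that the degrees of the $n-k$ vertices outside any
edge add up to at least $(n-k)\binom{n-2}{k-2}$. This number is the largest
eigenvalue of a suitable symmetric matrix, and the observation forces the
characteristic vector of $H$ to be a corresponding eigenvector. The proof is
still spectral, and Remark~\ref{rem_credit} explains what it shares with
\cite{hz}. However, it needs no geometric lemma, no estimate of $e(H)$, no
description of the eigenspaces of the Kneser graph, and no earlier theorem on
intersecting families.

The argument also gives more for two families. Families $\mathcal B$ and
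$\mathcal C$ of $k$-subsets of $[n]$ are \emph{cross-intersecting} if each
member of $\mathcal B$ meets each member of $\mathcal C$. Using a theorem of
Pyber \cite{pyber}, Huang and Zhao proved that then
$\delta_1(\mathcal B)\delta_1(\mathcal C)\le\binom{n-2}{k-2}^2$ for
$n\ge 2k+1$. In the concluding remarks of the arXiv version of \cite{hz} they
asked whether, for large $n$, both degrees can be taken at the same vertex.
This is true in the whole range. We are not aware of an earlier answer.

\begin{theorem}\label{thm_cross}
Let $k\ge 2$ and $n\ge 2k+1$. If $\mathcal B$ and $\mathcal C$ are
cross-intersecting families of $k$-subsets of $[n]$, then some $x\in[n]$
satisfies
$\deg_{\mathcal B}(x)\deg_{\mathcal C}(x)\le\binom{n-2}{k-2}^2$.
\end{theorem}

Both theorems are proved in Section~\ref{sec_proofs}. Section~\ref{sec_end}
records a consequence and two open problems.

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_cross}}
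\label{sec_proofs}

Fix $k\ge 2$ and $n\ge 2k+1$, and put
\[
a=\binom{n-k-1}{k-1},\quad b=\binom{n-2}{k-1},\quad d=\binom{n-2}{k-2},\quad
\theta=(n-k)d=(k-1)b.
\]
The letters $S$ and $T$ always denote $k$-subsets of $[n]$. We work with real
functions on these subsets, with inner product
$\langle f,g\rangle=\sum_S f(S)g(S)$. Thinking of $f$ as a weighted
hypergraph, let $\deg_f(R)=\sum_{S\supseteq R}f(S)$ for $R\subseteq[n]$.

Let $s_i$ be the characteristic function of the $1$-star with center $i$, and
let $U$ be the span of $s_1,\dots,s_n$. Then $U$ contains the constant
function $\one=\frac1k\sum_i s_i$. Since $\deg_f(i)=\langle f,s_i\rangle$, the
space $U^\perp$ consists of the functions whose vertex degrees are all zero.

Define matrices $A$ and $D$ by
\[
(Af)(S)=\sum_{T:\,T\cap S=\emptyset}f(T),\qquad
(Df)(S)=\sum_{x\notin S}\deg_f(x).
\]
Both are symmetric: $A$ is the adjacency matrix of the Kneser graph, and the
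$(S,T)$-entry of $D$ is $|T\setminus S|=k-|S\cap T|$. We combine them so that
the $1$-stars become eigenvectors.

\begin{lemma}\label{lem}
Every eigenvalue of $M=D-\frac{kb}{a}A$ lies in $[-\theta,\theta]$, and the
eigenspace of $\theta$ is $U$.
\end{lemma}

\begin{proof}
In the $1$-star with center $i$, the vertex $i$ has degree $d+b$ and every
other vertex has degree $d$. Hence $Ds_i=\theta\one+b(\one-s_i)$. Also
$As_i=a(\one-s_i)$, so
\[
Ms_i=\theta\one-(k-1)b(\one-s_i)=\theta s_i .
\]
Since $M$ is symmetric, $U^\perp$ has a basis of eigenvectors of $M$. Let $f$
be one of them, with eigenvalue $\mu$. It suffices to show that
$-\theta\le\mu<\theta$.

Choose a smallest set $R$ with $\deg_f(R)\ne0$, and let $j=|R|$. Such a set
exists, with $j\le k$, because $\deg_f(S)=f(S)$. All vertex degrees of $f$
vanish, and so does their sum $k\deg_f(\emptyset)$. Thus $j\ge2$. Double
counting, inclusion--exclusion and the minimality of $R$ give
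\begin{align*}
\deg_{Af}(R)
&=\binom{n-k-j}{k-j}\sum_{T:\,T\cap R=\emptyset}f(T)\\
&=\binom{n-k-j}{k-j}\sum_{Q\subseteq R}(-1)^{|Q|}\deg_f(Q)
=(-1)^j\binom{n-k-j}{k-j}\deg_f(R).
\end{align*}
As $Df=0$, we have $\mu f=-\frac{kb}{a}Af$. Comparing the degrees of $R$ on
the two sides,
\[
\mu=(-1)^{j+1}\,\frac{kb}{a}\binom{n-k-j}{k-j}
=(-1)^{j+1}\,kb\prod_{r=1}^{j-1}\frac{k-r}{n-k-r}.
\]
Because $n\ge2k+1$, every factor of the product lies in $(0,1)$, and the first
is at most $(k-1)/k$. Therefore $-\theta\le\mu<0$ if $j=2$, and $|\mu|<\theta$
if $j\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $h$ be the characteristic function of $E(H)$. Since $H$ is intersecting,
$\langle h,Ah\rangle=0$. Hence
\begin{equation}\label{eq_main}
\langle h,Mh\rangle=\sum_{S\in E(H)}\ \sum_{x\notin S}\deg(x)
\ \ge\ (n-k)\,d\,e(H)=\theta\langle h,h\rangle .
\end{equation}
By Lemma~\ref{lem}, equality holds and $h\in U$. Equality in \eqref{eq_main}
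means that every vertex missed by some edge has degree exactly $d$.

Suppose that every vertex is missed by some edge. Then $h$ has the same vertex
degrees as the constant function $\frac{d}{d+b}\one$, so their difference lies
in $U\cap U^\perp=\{0\}$. This is impossible, since $h$ takes only the values
$0$ and $1$.

Thus some vertex $i$ lies in every edge. For each $x\ne i$ there are exactly
$d$ sets of size $k$ containing $\{i,x\}$, and $\deg(x)\ge d$ forces all of
them to be edges. So $H$ is the $1$-star with center $i$.
\end{proof}

\begin{remark}\label{rem_credit}
The numbers $(-1)^j\binom{n-k-j}{k-j}$ in Lemma~\ref{lem} are the classical
eigenvalues of the Kneser graph \cite{lovasz}, and finding them by
inclusion--exclusion is standard. Designing a matrix around the extremal
families is an idea familiar from Lov\'asz \cite{lovasz} and Wilson
\cite{wilson}. For intersecting $H$, the bound
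$\langle h,Mh\rangle\le\theta\, e(H)$ is the Hoffman-type inequality of
\cite{hz}, rewritten in terms of degrees. The simplification comes from
noticing that, in this form, its reverse \eqref{eq_main} follows from the
degree condition term by term.
\end{remark}

For two families we use both ends of the interval in Lemma~\ref{lem}.

\begin{proof}[Proof of Theorem \ref{thm_cross}]
We may assume that both families are nonempty. Let $f$ and $g$ be their
characteristic functions, and put
\[
m=\sqrt{|\mathcal B||\mathcal C|},\qquad
t_x=\sqrt{\deg_{\mathcal B}(x)\deg_{\mathcal C}(x)}\le m .
\]
The Cauchy--Schwarz inequality gives $\sum_x t_x\le km$. Since
$\langle f,Ag\rangle=0$, Lemma~\ref{lem} gives
\[
km^2-\sum_x t_x^2=\sum_{S\in\mathcal B,\,T\in\mathcal C}(k-|S\cap T|)
=\langle f,Mg\rangle\le\theta\|f\|\|g\|=(n-k)dm .
\]
These two inequalities yield
\begin{align*}
\sum_x(t_x-d)(m-t_x)&=(m+d)\sum_x t_x-\sum_x t_x^2-ndm\\
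&\le km^2-\sum_x t_x^2-(n-k)dm\le0 .
\end{align*}
If $t_x>d$ for every $x$, then all terms on the left are nonnegative, so they
all vanish and $t_x=m$ for every $x$. This contradicts $\sum_x t_x\le km$.
Hence $t_x\le d$ for some $x$.
\end{proof}

\section{Concluding remarks}\label{sec_end}

We end with one consequence of the proof and two problems that it leaves open.

\begin{itemize}
\item It is known that Theorem~\ref{thm_main} implies the Erd\H os--Ko--Rado
theorem \cite{hz,hzhang}. With the proof above, this deduction is not
circular. For $n=2k$ the bound follows by pairing each set with its
complement. For $n>2k$, induction on $n$ gives
$e(H)\le\binom{n-2}{k-1}+\delta_1(H)$. By Theorem~\ref{thm_main}, the right
side is less than $\binom{n-1}{k-1}$ unless $H$ is a $1$-star.

\item Lemma~\ref{lem} shows that for $n\ge2k+1$, every intersecting $H$
satisfies
\[
\sum_{S,T\in E(H)}|T\setminus S|\le(n-k)\binom{n-2}{k-2}e(H).
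\]
Can this be proved by counting alone? That would give a combinatorial proof of
$\delta_1(H)\le\binom{n-2}{k-2}$ for $n=2k+1$, the case not covered by
\cite{ft,kup}.

\item Huang and Zhang \cite{hzhang} conjectured that for $n\ge2k+1$ and
$\ell<k$, every intersecting $H$ has an $\ell$-set lying in at most
$\binom{n-\ell-1}{k-\ell-1}$ edges. They proved this for $\ell\ge2$ and
$n\ge2k+2\ell-3$. Adding up the degrees of the $\ell$-sets outside an edge
replaces $D$ by the matrix with entries $\binom{|T\setminus S|}{\ell}$. It
would be interesting to know how far this leads towards their conjecture.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ekr} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for
systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961),
313--320.

\bibitem{ft} P. Frankl and N. Tokushige, A note on Huang--Zhao theorem on
intersecting families with large minimum degree, \emph{Discrete Math.} 340
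(2017), 1098--1103.

\bibitem{hoffman} A. J. Hoffman, On eigenvalues and colorings of graphs, in
\emph{Graph Theory and its Applications}, Academic Press, 1970, 79--91.

\bibitem{hr} H. Huang and R. Rao, On the $\ell$-th largest degree of an
intersecting family, arXiv:2602.01692.

\bibitem{hzhang} H. Huang and Y. Zhang, On a $d$-degree Erd\H os--Ko--Rado
theorem, arXiv:2407.14091.

\bibitem{hz} H. Huang and Y. Zhao, Degree versions of the Erd\H os--Ko--Rado
theorem and Erd\H os hypergraph matching conjecture, \emph{J. Combin. Theory
Ser. A} 150 (2017), 233--247; arXiv version, May 2016.

\bibitem{jxx} Z. Jia, Q. Xiang and J. Xiao, A $d$-degree Erd\H os--Ko--Rado
theorem for cross-intersecting families in finite vector spaces,
arXiv:2611.35988.

\bibitem{kup} A. Kupavskii, Degree versions of theorems on intersecting
families via stability, \emph{J. Combin. Theory Ser. A} 168 (2019), 272--287.

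\bibitem{lovasz} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE
Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{pyber} L. Pyber, A new generalization of the Erd\H os--Ko--Rado
theorem, \emph{J. Combin. Theory Ser. A} 43 (1986), 85--90.

\bibitem{wilson} R. M. Wilson, The exact bound in the Erd\H os--Ko--Rado
theorem, \emph{Combinatorica} 4 (1984), 247--257.

\end{thebibliography}

\end{document}
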